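\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Pc}{Pc}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\z}[1]{\mathcal Z_{#1}}
\newcommand{\rz}[1]{\mathbb R\mathcal Z_{#1}}
\newcommand{\zk}{\mathcal Z_K}
\newcommand{\rzk}{\mathbb R\mathcal Z_K}

\begin{document}

\title[Topological complexity of moment-angle complexes]{Topological complexity of moment-angle complexes and right-angled Coxeter groups}
\author{Claude}
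\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55M30, 57S12, Secondary 20F55, 05E45}
\keywords{topological complexity, moment-angle complex, right-angled Coxeter group, small cover, flag complex}

\begin{abstract}
We determine the topological complexity, and all the sequential topological complexities $\TC_r$, of the real moment-angle complex of an arbitrary flag complex. Equivalently, we determine them for the commutator subgroup of every right-angled Coxeter group. The value is $rd-s$, where $d$ is the cohomological dimension and $s$ is the number of infinite dihedral factors. The method also shows that all small covers over permutohedra and associahedra have maximal topological complexity. In contrast, we construct a closed aspherical $5$-manifold with acylindrically hyperbolic fundamental group whose topological complexity is not maximal. Further applications give $\TC_r$ of the moment-angle manifolds of all flag spheres for $r\geq3$, and $\TC_2$ when the irreducible factors are even dimensional.
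\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected $CW$-complex and $r\geq 2$. The \emph{$r$-th topological complexity} $\TC_r(X)$ is the least $k$ for which $X^r$ is a union of $k+1$ open sets, on each of which the $r$ projections to $X$ are homotopic to one another. The number $\TC(X)=\TC_2(X)$ was introduced by Farber~\cite{Far03} as a measure of the discontinuity of motion planning in $X$, and its extension to larger $r$ is due to Rudyak~\cite{Rud}.

When $X$ is aspherical these numbers depend only on $\Gamma=\pi_1(X)$, and we write $\TC_r(\Gamma)$. Farber~\cite{Far06} posed the problem of finding $\TC(\Gamma)$ in terms of the group. The corresponding problem for the Lusternik-Schnirelmann category is answered by the cohomological dimension $\cd\Gamma$, but $\TC(\Gamma)$ can be anywhere between $\cd\Gamma$ and $2\cd\Gamma$, and exact values are known for rather few families. Cohen and Pruidze~\cite{CP} found them for right-angled Artin groups, and this was extended to all $r$ in~\cite{GGY}. Following work of Farber and Mescher~\cite{FM}, Dranishnikov~\cite{Dra} proved that $\TC(\Gamma)=2\cd\Gamma$ for non-elementary torsion-free hyperbolic groups. His theorem was extended to all $r$, and to certain toral relatively hyperbolic groups, by Li~\cite{Li} and by Hughes and Li~\cite{HL}. These last results rely on centralisers being abelian. General lower bounds, which need not be sharp, are given in~\cite{GLO,FGLO,FO,EFMO}.

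In this paper we solve Farber's problem for the aspherical spaces at the centre of toric topology. A flag complex $K$ on vertex set $[m]$ determines a right-angled Coxeter group $W_K$, and the real moment-angle complex $\rzk=(D^1,S^0)^K$ is a classifying space of the commutator subgroup $W'_K$. The category of $\rzk$ is known. By Vylegzhanin~\cite[Theorem~1.3]{Vyl}, who uses Dranishnikov's formula for the virtual cohomological dimension of $W_K$,
\begin{equation}
\label{Ecat}
\cat(\rzk)=\cd W'_K=d(K):=\max\{\,j\mid \tilde H^{j-1}(K_J;\Z)\neq0\text{ for some }J\subseteq[m]\,\},
\end{equation}
where $K_J$ is the full subcomplex on $J$. The hyperbolic theory gives $\TC_r(\rzk)$ when $K$ has no chordless $4$-cycle. In general, however, centralisers in $W'_K$ are non-abelian, overlap one another, and can have full cohomological dimension. To our knowledge $\TC(\rzk)$ has remained unknown, even for real moment-angle manifolds.

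Call $J\subseteq[m]$, or the complex $K_J$, \emph{irreducible} if the non-edges of $K$ form a connected graph on $J$. Every flag complex is the join of its irreducible \emph{factors}, which correspond to the components of this graph. Let $s(K)$ be the number of factors that consist of two points. This is the number of infinite dihedral direct factors of $W_K$.

\begin{theorem}
\label{TMain}
For every flag complex $K$ and every $r\geq2$,
$$
\TC_r(\rzk)=\TC_r(W'_K)=r\,d(K)-s(K).
$$
\end{theorem}

Thus the circle factors of $\rzk$ are the only reason for its topological complexity to be less than maximal. This differs from the case of right-angled Artin groups, where $\Z^n\ast\Z$ is irreducible of dimension $n$ and has $\TC=n+1$.

Our lower bound is not restricted to commutator subgroups. Other torsion-free subgroups of $W_K$ arise as fundamental groups of small covers~\cite{DJ}, whose topological complexity has been estimated by cup products in~\cite{BDS}.

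\begin{theorem}
\label{TCovers}
Let $K$ be a flag pseudomanifold of dimension $n-1\geq1$ having facets $\sigma_1,\ldots,\sigma_r$, not necessarily distinct, whose union is irreducible. Then $\TC_r(\Gamma)=rn$ for every torsion-free subgroup $\Gamma$ of finite index in $W_K$.

In particular, every small cover $M$ over a permutohedron or an associahedron of dimension $n\geq2$ has $\TC_r(M)=rn$ for all $r\geq2$.
\end{theorem}

One might hope that irreducibility of $K$ alone is enough here, or more generally that Dranishnikov's theorem extends to closed aspherical manifolds with acylindrically hyperbolic fundamental group. Neither is the case.

\begin{theorem}
\label{TExample}
There is an irreducible flag $4$-sphere $K$ and a small cover $M=\rzk/N$ with $\TC(M)\leq9$. The closed $5$-manifold $M$ is aspherical, its fundamental group is acylindrically hyperbolic, and its finite cover $\rzk$ has $\TC(\rzk)=10$.
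\end{theorem}

Finally we consider the simply connected moment-angle manifolds $\zk=(D^2,S^1)^K$.

\begin{theorem}
\label{TComplex}
Let $K$ be a flag triangulation of $S^{n-1}$, or more generally an orientable flag normal pseudomanifold of dimension $n-1$. Then
$$
\TC_r(\zk)=rn-s(K)\qquad\text{for all }r\geq3.
$$
If $o(K)$ is the number of factors $L\neq S^0$ of $K$ for which $\dim\z{L}$ is odd, then
$$
2n-s(K)-o(K)\leq\TC(\zk)\leq2n-s(K).
$$
\end{theorem}

We do not determine $\TC_2(\zk)$ when $o(K)>0$.

The main step is Theorem~\ref{TWeight}. It says that a cohomology class of $X^r$ has the largest possible weight once it vanishes on the locus where all $r$ points lie in a common product piece of $X$. For $X=\rzk$ with $K$ irreducible, this locus avoids the pairs of opposite vertices of the cube $[-1,1]^m$, and the classes coming from $\tilde H^*(K)$ can be concentrated near those pairs. Sections~\ref{SPrelim} and~\ref{SMain} prove this and deduce Theorem~\ref{TMain}. Theorems~\ref{TCovers} and~\ref{TExample} are proved in Section~\ref{SSpecific}, and Theorem~\ref{TComplex} in Section~\ref{SFurther}.

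\section{Preliminary}
\label{SPrelim}

\subsection{Some general bounds}

For connected finite complexes we have~\cite{Rud,BGRT}
\begin{equation}
\label{EUpper}
\TC_r(X)\leq r\cat(X)\leq r\dim X,\qquad \TC_r(X\times Y)\leq\TC_r(X)+\TC_r(Y),
\end{equation}
and $\TC_r(S^k)=r-1$ for odd $k$. Lower bounds will come from the weights of Farber and Grant~\cite{FG}. Cohomology has coefficients in a field $\F$, and for $y\in H^*(X)$ we write $y^{(k)}\in H^*(X^r)$ for its pullback along the $k$-th projection.

\begin{definition}
A map $f\colon Z\to X^r$ from a $CW$-complex has \emph{genus at most $j$} if $Z$ is a union of $j$ open sets, on each of which the $r$ components of $f$ are homotopic. A class $\beta\in H^*(X^r)$ has \emph{weight at least $j$} if $f^*\beta=0$ for every such $f$.
\end{definition}

\begin{lemma}
\label{LWeights}
\mbox{}
\begin{itemize}
\item[(i)] If a non-zero class has weight at least $j$, then $\TC_r(X)\geq j$.
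\item[(ii)] The \emph{zero-divisors} $y^{(k)}-y^{(l)}$ have weight at least $1$.
\item[(iii)] If $\beta$ and $\beta'$ have weights at least $j$ and $j'$, then $\beta\beta'$ has weight at least $j+j'$.
\item[(iv)] For any $\varphi\colon X'\to X$, pulling back along $\varphi^r$ does not decrease weights.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i), (ii) and (iv) follow from the definition. For (iii), let $f$ have genus at most $j+j'$, and let $U$ and $V$ be the unions of the first $j$ and the last $j'$ open sets. Passing to $CW$-approximations shows that $f^*\beta$ vanishes on $U$ and $f^*\beta'$ vanishes on $V$. So their product comes from $H^*(Z,U\cup V)=0$.
\end{proof}

\subsection{Right-angled Coxeter groups}

From now on $K$ is a flag complex on $[m]$ without ghost vertices. The group $W=W_K$ is generated by involutions indexed by $[m]$, two of which commute when the vertices are adjacent. For $J\subseteq[m]$, let $W_J$ be the subgroup generated by $J$, and let $J^\perp$ be the set of vertices outside $J$ that are adjacent to every vertex of $J$. The conjugates of $W_J$ are the \emph{parabolic subgroups of type $J$}. The type can be read off from the image in $W/W'\cong(\Z/2)^m$. The group $W_J$ is finite exactly when $J\in K$. We use three known facts.

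\begin{itemize}
\item[(C1)] Intersections of parabolic subgroups are parabolic, and a parabolic subgroup of $W$ contained in $W_J$ is a parabolic subgroup of $W_J$. In particular, each subgroup $H$ lies in a smallest parabolic subgroup $\Pc(H)$. See~\cite[Section~3]{AM}.
\item[(C2)] The normaliser of $W_J$ is $W_{J\cup J^\perp}$. See~\cite[Section~3]{AM}.
\item[(C3)] If $J$ is irreducible, $|J|\geq2$ and $\Pc(\langle z\rangle)=W_J$, then the centraliser of $z$ in $W_J$ is virtually cyclic. This is clear when $|J|=2$. Otherwise $W_J$ is infinite, irreducible and not affine, and the statement is~\cite[Corollary~6.3.10]{Kra}.
\end{itemize}

The \emph{Davis complex} $\Sigma$ is the $\mathrm{CAT}(0)$ cube complex with vertex set $W$ and one cube \emph{of type $\sigma$} for each coset $wW_\sigma$, $\sigma\in K$ (see~\cite{Dav}). A torsion-free subgroup of $W$ permutes the cubes freely, and
$$
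\Sigma/W'=\rzk=\{\,x\in[-1,1]^m\mid\{i\mid x_i\neq\pm1\}\in K\,\}.
$$
The subcomplex $\Sigma_J$ spanned by $W_J$ is convex. Its translates $w\Sigma_J$ are the \emph{residues of type $J$}, and the stabiliser of $w\Sigma_J$ is $wW_Jw^{-1}$. The image in $\rzk$ of such a residue is $\rz{K_J}\times\{\epsilon\}$ for some $\epsilon\in\{\pm1\}^{[m]-J}$. Note also that $\rz{K\ast L}=\rzk\times\rz{L}$, and that forgetting coordinates gives a map $\rzk\to\rz{K_J}$.

\section{Real Moment-Angle Complexes}
\label{SMain}

\subsection{Product sets and centralisers}

Fix a torsion-free subgroup $\Gamma$ of finite index in $W$, and write $C_\Gamma(-)$ for centralisers in $\Gamma$.

\begin{definition}
A set $J\subseteq[m]$ is a \emph{product set} if $J=J_1\sqcup J_2$, where $K_J=K_{J_1}\ast K_{J_2}$ and neither $J_1$ nor $J_2$ is a face of $K$. Let $\cP$ consist of the faces of $K$ and all subsets of product sets. A \emph{$\cP$-residue} is a residue whose type lies in $\cP$. A subgroup or element of $\Gamma$ is \emph{peripheral} if it stabilises some $\cP$-residue.
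\end{definition}

Since $\cP$ is closed under taking subsets, $H$ is peripheral exactly when the type of $\Pc(H)$ lies in $\cP$.

\begin{lemma}
\label{LPerp}
If $I\in\cP$ is not a face of $K$, then $I\cup I^\perp\in\cP$.
\end{lemma}

\begin{proof}
Let $I_\infty\neq\emptyset$ be the union of those factors of $I$ that have more than one vertex. Then $I\cup I^\perp\subseteq I_\infty\cup I_\infty^\perp$, so it suffices to see that the latter is a product set. This is clear if $I_\infty$ has at least two factors. Otherwise $I_\infty$ is irreducible. It lies in a product set $J_1\sqcup J_2$, hence in one half, say $J_1$. Then $J_2\subseteq I_\infty^\perp$, so $I_\infty^\perp$ is not a face.
\end{proof}

\begin{lemma}
\label{LCentraliser}
Let $1\neq z\in\Gamma$ and $C=C_\Gamma(z)$.
\begin{itemize}
\item[(i)] If $z$ is peripheral, then so is $C$.
\item[(ii)] If $z$ is not peripheral, then $C$ is infinite cyclic and is its own normaliser in $\Gamma$. Moreover, each $1\neq c\in C$ is non-peripheral and has $C_\Gamma(c)=C$.
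\end{itemize}
\end{lemma}

\begin{proof}
After conjugating $\Gamma$ we may assume that $\Pc(\langle z\rangle)=W_I$. Since $z$ has infinite order, $I$ is not a face. The group $C$ normalises $W_I$, so $C\subseteq W_{I\cup I^\perp}$ by (C2). Part (i) now follows from Lemma~\ref{LPerp}.

For (ii), the set $I\cup I^\perp$ is not a product set. So it has exactly one factor $I_1$ with more than one vertex, $I_1\subseteq I$, and $W_{I\cup I^\perp}$ is the product of $W_{I_1}$ and a finite group. The component of $z$ in $W_{I_1}$ has parabolic closure $W_{I_1}$, as otherwise $z$ would lie in a parabolic subgroup smaller than $W_I$. By (C3), $C$ is virtually cyclic. Being torsion-free and non-trivial, it is infinite cyclic.

Let $1\neq c\in C$. If $c$ were peripheral, then $z\in C_\Gamma(c)$ would be peripheral by (i). So $c$ is not, and $C_\Gamma(c)$ is cyclic by what we have just shown. It contains $C$ and centralises $z$, so it equals $C$. Finally, if $1\neq a\in\Gamma$ normalises $C$, then $a^2$ centralises $C$. Thus $1\neq a^2\in C$, and $a\in C_\Gamma(a^2)=C$.
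\end{proof}

We call the subgroups $C$ in part (ii) \emph{axial}. Distinct axial subgroups intersect trivially. By the lemma, a subgroup of $\Gamma$ with non-trivial centraliser is peripheral or lies in an axial subgroup.

\begin{lemma}
\label{LContractible}
If $H\subseteq\Gamma$ is peripheral, then the union $F_H$ of all $H$-invariant $\cP$-residues is contractible.
\end{lemma}

\begin{proof}
Every cube is a $\cP$-residue, so $F_H=\Sigma$ when $H$ is trivial. Otherwise we may assume that $\Pc(H)=W_I$, where $I\in\cP$ is not a face. By Lemma~\ref{LPerp}, $\Pi=\Sigma_{I\cup I^\perp}$ is an $H$-invariant $\cP$-residue.

Every $H$-invariant residue $\rho$ meets $\Pi$. Indeed, the stabiliser of $\rho$ contains $W_I$. By (C1), $W_I$ is then the stabiliser of a residue $u\Sigma_I\subseteq\rho$. So $u$ normalises $W_I$, and by (C2) the vertex $u$ lies in $\Pi$.

Finitely many pairwise intersecting convex subcomplexes of a $\mathrm{CAT}(0)$ cube complex have a common point (the Helly property, see~\cite{Rol}). Hence the nerve of the cover of $F_H$ by $H$-invariant $\cP$-residues is a cone with apex $\Pi$. All non-empty intersections in this cover are convex, so $F_H$ is contractible by the nerve theorem.
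\end{proof}

\subsection{A lower bound for weights}

Let $X=\Sigma/\Gamma$, with covering map $q\colon\Sigma\to X$, and define the subcomplex
$$
D_r(X):=\bigcup_{\rho}\,q(\rho)\times\cdots\times q(\rho)\subseteq X^r,
$$
where $\rho$ runs over the $\cP$-residues.

\begin{theorem}
\label{TWeight}
Let $j>r$. If $\beta\in H^j(X^r)$ restricts to zero on $D_r(X)$, then $\beta$ has weight at least $j$.
\end{theorem}

The equivariant setting of the proof is that of~\cite{FGLO,FO}, and the treatment of cyclic centralisers in Step~2 follows~\cite{Dra,Li,HL}. Step~1 is what allows arbitrary centralisers.

\begin{proof}
Let $G=\Gamma^r$, let $\Delta\subseteq G$ be the diagonal, and let $\Omega=G/\Delta$. Let $E=\Omega\ast\Omega\ast\cdots$ be the infinite join of the discrete set $\Omega$, and $E_j$ the join of the first $j$ copies. Each vertex of $E$ has a \emph{label} in $\Omega$. For $\emptyset\neq A\subseteq\Omega$, the simplices with all labels in $A$ form a contractible subcomplex $E(A)$. For a $G$-complex $Y$, write $Y_G=(Y\times\Sigma^r)/G$, and let $p\colon Y_G\to X^r$ be the projection.

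Suppose that $f\colon Z\to X^r$ has genus at most $j$, and let $\tilde Z\to Z$ be the pullback of the $G$-covering $\Sigma^r\to X^r$. Over each of the $j$ open sets, $f$ deforms into the diagonal, so the part of $\tilde Z$ over this set has a $G$-map to $\Omega$. A partition of unity assembles these maps into a $G$-map $\tilde Z\to E_j$. Hence $f$ lifts to $(E_j)_G$, and it suffices to show that $p^*\beta$ vanishes on $(E_j)_G$.

Any simplex $e$ of $E$ can be translated so that one of its labels is $\Delta$. We then call $e$ \emph{normalised}. Each label of $e$ has a unique expression $(1,h_2,\ldots,h_r)\Delta$, and we let $H(e)\subseteq\Gamma$ be generated by all the $h_k$ which occur. The stabiliser of $e$ fixes every label, so it is the diagonal copy of $C_\Gamma(H(e))$.

\smallskip
\emph{Step 1: peripheral simplices.}
A \emph{block} is a $G$-translate of $\rho^r\subseteq\Sigma^r$, where $\rho$ is a $\cP$-residue. The union of all blocks projects onto $D_r(X)$. Say that $(g_1,\ldots,g_r)\Delta\in\Omega$ is \emph{adapted} to the block $\rho_1\times\cdots\times\rho_r$ if
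$$
g_1^{-1}\rho_1=\cdots=g_r^{-1}\rho_r.
$$
This relation is well defined and $G$-invariant. Let $\Phi(e)$ be the union of the blocks to which all labels of $e$ are adapted. Then $\Phi(ge)=g\Phi(e)$, and $\Phi(e')\subseteq\Phi(e)$ when $e\subseteq e'$. So the simplices with $\Phi(e)\neq\emptyset$ form a $G$-subcomplex $Y$ of $E$.

If $e$ is normalised, then $\Phi(e)$ is the union of the sets $\rho^r$ over all $H(e)$-invariant $\cP$-residues $\rho$. Thus $e$ lies in $Y$ exactly when $H(e)$ is peripheral. In that case, move the last $r-1$ coordinates along geodesics to the first. Since residues are convex, this deformation retracts $\Phi(e)$ onto the diagonal copy of $F_{H(e)}$. By Lemma~\ref{LContractible}, $\Phi(e)$ is therefore contractible for every simplex $e$ of $Y$.

Subdivide $Y$ barycentrically and give $Y\times\Sigma^r$ the product cell structure. The group $G$ permutes its cells freely. To the cell $(e_0\subset\cdots\subset e_k)\times c$ assign the contractible subcomplex $\Phi(e_0)$. This assignment is equivariant, and the faces of a cell are assigned subcomplexes of $\Phi(e_0)$. Extending over one orbit of cells at a time, we obtain a $G$-map $Y\times\Sigma^r\to\Sigma^r$ which takes each cell into the subcomplex assigned to it. Geodesics give a $G$-homotopy from this map to the projection. So $p\colon Y_G\to X^r$ is homotopic to a map into $D_r(X)$, and $p^*\beta$ vanishes on $Y_G$.

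\smallskip
\emph{Step 2: axial simplices.}
Let $\mathcal A$ be the family of all $G$-translates of the sets $C^r\Delta/\Delta\subseteq\Omega$ with $C$ axial, and put
$$
Y^+:=Y\cup\bigcup_{A\in\mathcal A}E(A).
$$
The members of $\mathcal A$ which contain the point $\Delta$ are exactly the sets $C^r\Delta/\Delta$, and a normalised simplex $e$ lies in $E(C^r\Delta/\Delta)$ exactly when $H(e)\subseteq C$. By Lemma~\ref{LCentraliser}(ii), a simplex of $Y^+$ outside $Y$ lies in a unique $E(A)$, and
$$
E(A)\cap Y=\bigsqcup_{\omega\in A}E(\{\omega\}).
$$
The group $C^r$ acts transitively on $A=C^r\Delta/\Delta$, with the diagonal copy of $C$ as a point stabiliser. It is the whole stabiliser of $A$ in $G$, since $C$ is its own normaliser. By excision, $H^j(Y^+_G,Y_G)$ is a product, over the orbits in $\mathcal A$, of groups
$$
H^j(BC^r,BC)=H^j(T^r,S^1).
$$
These vanish because $j>r\geq2$. Hence $p^*\beta$ vanishes on $Y^+_G$.

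\smallskip
\emph{Step 3: free simplices.}
If a normalised simplex $e$ is not in $Y^+$, then $H(e)$ is not peripheral and lies in no axial subgroup. So its centraliser is trivial, and $e$ has trivial stabiliser. Thus $(E_j)_G$ is obtained from $(E_j\cap Y^+)_G$ by attaching spaces $e\times\Sigma^r$ along $\partial e\times\Sigma^r$, with $\dim e\leq j-1$. As $\Sigma^r$ is contractible, $H^j((E_j)_G,(E_j\cap Y^+)_G)=0$. By Step~2, $p^*\beta$ vanishes on $(E_j)_G$.
\end{proof}

\subsection{Irreducible complexes}

We now take $\Gamma=W'$, so that $X=\rzk$.

\begin{proposition}
\label{PIrreducible}
Suppose that $K$ is irreducible and that $\tilde H^{k-1}(K;\F)\neq0$ for some $k\geq2$. Then $H^{rk}((\rzk)^r;\F)$ contains a non-zero class of weight at least $rk$.
\end{proposition}

\begin{proof}
Fix $\epsilon\in\{\pm1\}$. The cellular cochains of $[-1,1]$ have the basis $1,t,\delta t$, where $t$ is dual to the endpoint $\epsilon$. Hence the cellular cochains of $\rzk$ have the basis
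$$
\bigotimes_{i\in\sigma}\delta t_i\otimes\bigotimes_{i\in I-\sigma}t_i\qquad(\sigma\subseteq I\subseteq[m],\ \sigma\in K),
$$
with $1$ in the coordinates outside $I$. The coboundary preserves $I$, and the summand indexed by $I$ is the augmented cochain complex of $K_I$ shifted up by one. This is the usual Hochster decomposition. The cochains in the summand $I=[m]$ vanish on the subcomplex
$$
B_\epsilon:=\{\,x\in\rzk\mid x_i=-\epsilon\text{ for some }i\,\}.
$$
So there is a class $\alpha_\epsilon\in H^k(\rzk,B_\epsilon)$ with non-zero image in $H^k(\rzk)$. The cross product $\alpha_{+1}\times\alpha_{-1}\times\cdots\times\alpha_{-1}$ gives a non-zero class $\beta\in H^{rk}((\rzk)^r)$. It vanishes on the subcomplex $B$ of tuples whose first entry lies in $B_{+1}$ or whose second entry lies in $B_{-1}$.

Since $K$ is irreducible and not a simplex, $[m]\notin\cP$. So for each $\cP$-residue $\rho$, some coordinate is constant and equal to $\pm1$ on $q(\rho)$. Then $q(\rho)$ lies in $B_{+1}$ or in $B_{-1}$, and in either case $q(\rho)^r\subseteq B$. Therefore $D_r(\rzk)\subseteq B$, and Theorem~\ref{TWeight} applies because $rk>r$.
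\end{proof}

\subsection{Proof of Theorem~\ref{TMain}}

Write $d=d(K)$ and $s=s(K)$. By the Hochster decomposition, $d$ is the top degree in which $H^*(\rzk;\Z)$ is non-zero. Let $L$ be the join of the factors of $K$ other than the $s$ copies of $S^0$. Then $\rzk=T^s\times\rz{L}$ and $d(L)=d-s$. From~\eqref{Ecat} and~\eqref{EUpper} we get
$$
\TC_r(\rzk)\leq(r-1)s+r(d-s)=rd-s.
$$

For the lower bound we may assume that $d\geq1$. By the universal coefficient theorem, there is a field $\F$ such that $\tilde H^{d-1}(K_J;\F)\neq0$ for some $J$. Choose such a $J$ minimal under inclusion, and let $J_1,\ldots,J_t$ be its irreducible factors. By the K\"unneth formula for joins, there are integers $d_a\geq1$ with
$$
d_1+\cdots+d_t=d,\qquad\tilde H^{d_a-1}(K_{J_a};\F)\neq0.
$$
If $d_a=1$, then $K_{J_a}$ is disconnected. In this case $J_a$ consists of two non-adjacent vertices, since otherwise we could replace $J_a$ by such a pair and make $J$ smaller.

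Let $Z_\pm\subseteq\rzk$ be the copy of $\rz{K_J}$ on which all coordinates outside $J$ equal $\pm1$, and consider
$$
Z:=Z_+\times Z_-\times\cdots\times Z_-\subseteq(\rzk)^r,\qquad Z\cong\prod_{a=1}^t(\rz{K_{J_a}})^r.
$$
For each $a$ we construct $\beta_a\in H^*((\rzk)^r)$ whose restriction to $Z$ is the pullback of a non-zero class on the $a$-th factor.

\smallskip
\emph{Case 1: $d_a\geq2$.} Apply Proposition~\ref{PIrreducible} to $K_{J_a}$, and pull the resulting class back along the $r$-th power of $\rzk\to\rz{K_{J_a}}$. This gives $\beta_a$ of weight at least $rd_a$.

\smallskip
\emph{Case 2: $J_a=\{i,i'\}$ is not a factor of $K$.} There is a vertex $c\notin J_a$ which is not adjacent to one of the two vertices, say to $i$. All vertices of $J-J_a$ are adjacent to $i$, so $c\notin J$. In $\rz{K_{\{i,i',c\}}}$ no edge in direction $i$ lies in a square. So the cochains dual to the two edges
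$$
\{\,x_{i'}=1,\ x_c=1\,\}\quad\text{and}\quad\{\,x_{i'}=1,\ x_c=-1\,\}
$$
are cocycles. Let $y_+,y_-\in H^1(\rzk)$ be the pullbacks of their classes, and let $\gamma$ generate $H^1$ of the circle $\rz{K_{J_a}}$. With suitable orientations, $y_\pm$ restricts to $\gamma$ on $Z_\pm$ and to zero on $Z_\mp$. Put
$$
\beta_a:=\bigl(y_+^{(1)}-y_+^{(2)}\bigr)\prod_{k=2}^r\bigl(y_-^{(k)}-y_-^{(1)}\bigr).
$$
It has weight at least $r=rd_a$, and it restricts to $\gamma^{(1)}\cdots\gamma^{(r)}$ on $Z$.

\smallskip
\emph{Case 3: $J_a=\{i,i'\}$ is a factor of $K$.} Let $\beta_a$ be the pullback of the non-zero class $\prod_{k=2}^r(\gamma^{(k)}-\gamma^{(1)})$ on $(\rz{K_{J_a}})^r$. It has weight at least $rd_a-1$.

\smallskip
By the K\"unneth formula, $\beta_1\cdots\beta_t$ restricts to a non-zero class on $Z$. Case~3 occurs at most $s$ times, so this product has weight at least $rd-s$ by Lemma~\ref{LWeights}. Therefore $\TC_r(\rzk)\geq rd-s$.\qed

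\section{Some Specific Applications: Manifolds and Small Covers}
\label{SSpecific}

\subsection{Maximal complexity}

A \emph{pseudomanifold} of dimension $n-1$ is a pure complex in which each $(n-2)$-face lies in exactly two facets. If $K$ is a flag pseudomanifold, then $d(K)=n$, and Theorem~\ref{TMain} gives $\TC_r(\rzk)=rn-s(K)$. For other subgroups of $W$ we have the following.

\begin{proposition}
\label{PFacets}
Let $K$ be a flag pseudomanifold of dimension $n-1\geq1$ with facets $\sigma_1,\ldots,\sigma_r$ such that $\sigma_1\cup\cdots\cup\sigma_r\notin\cP$. Then $\TC_r(\Gamma)=rn$ for every torsion-free subgroup $\Gamma$ of finite index in $W$.
\end{proposition}

\begin{proof}
The upper bound is~\eqref{EUpper}. Each $(n-1)$-cube of $\Sigma$ lies in exactly two $n$-cubes, so the sum of all top cells of $X^r$ is a cycle modulo $2$. Choose cubes $c_k$ of $X$ of type $\sigma_k$. The cochain dual to $c_1\times\cdots\times c_r$ takes the value $1$ on this cycle, so it represents a non-zero class in $H^{rn}(X^r;\F_2)$. If $q(\rho)$ contains all the $c_k$, then the type of $\rho$ contains all the $\sigma_k$, and so $\rho$ is not a $\cP$-residue. Hence the cochain vanishes on $D_r(X)$, and we apply Theorem~\ref{TWeight}.
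\end{proof}

Recall from~\cite{DJ} that if $K$ is dual to a simple $n$-polytope, then the \emph{small covers} over this polytope are the manifolds $\rzk/N$. Here $N$ is the kernel of a linear map $\lambda\colon\F_2^m\to\F_2^n$ which takes the vertices of each facet of $K$ to a basis, and $\F_2^m$ acts on $\rzk$ by changing signs of coordinates. For flag $K$, a small cover is $\Sigma/\Gamma$ with $\Gamma$ torsion-free of index $2^n$ in $W$.

\begin{proof}[Proof of Theorem~\ref{TCovers}]
The union $I$ of the facets is irreducible with more than one vertex, so it is not a face. If it were contained in a product set $J_1\sqcup J_2$, it would lie in one half, say $J_1$. The vertices of $J_2$ would then be adjacent to all vertices of the facet $\sigma_1$, which is impossible in a flag complex. So $I\notin\cP$ and Proposition~\ref{PFacets} applies.

For the last statement it suffices to find two facets with irreducible union. For the permutohedron, the vertices of $K$ are the non-empty proper subsets of $[n+1]$, and the faces are chains. Take the chain of initial segments and the chain of final segments. No member of one is comparable with a member of the other, so their union is irreducible.

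For the associahedron, the vertices of $K$ are the diagonals of a polygon with vertices $0,\ldots,n+2$, and the faces are non-crossing sets. Take all diagonals at $0$ and all diagonals at $1$. The diagonal $\{0,2\}$ crosses every diagonal at $1$, and $\{1,n+2\}$ crosses every diagonal at $0$. So again the union is irreducible.
\end{proof}

\begin{example}
The Tomei manifold of isospectral tridiagonal matrices and the real permutohedral toric variety are small covers over the permutohedron. In dimension $n\geq2$ both have $\TC=2n$, whereas they immerse in $\mathbb R^{2n-1}$ by Whitney's theorem. So in every dimension $n\geq2$ there are real torus manifolds whose topological complexity exceeds their immersion dimension; compare~\cite[Question~1]{BDS}.
\end{example}

\subsection{Proof of Theorem~\ref{TExample}}

Start with the join of an octagon, having consecutive vertices $c_1,a_1,c_2,a_2,c_3,a_3,c_4,a_4$, and three $0$-spheres $\{b_j,b'_j\}$, $j=1,2,3$. Let $K$ be obtained by subdividing each of the three edges $\{a_j,b_j\}$ at a new vertex $w_j$. This is a flag polytopal $4$-sphere on $17$ vertices. The vertices $a_j$ and $b_j$ are no longer adjacent, and the neighbours of $w_j$ are
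$$
a_j,\quad b_j,\quad c_j,\quad c_{j+1},\quad\text{and}\quad b_i,\ b'_i\ \ (i\neq j).
$$
The non-edges of the octagon form a connected graph, and $a_jb_j$, $b_jb'_j$, $b'_jw_j$ are non-edges. So $K$ is irreducible, and $\TC(\rzk)=10$ by Theorem~\ref{TMain}. The group $W_K$ is an irreducible graph product which is not virtually cyclic, so it is acylindrically hyperbolic, as are its subgroups of finite index~\cite{MO}.

Define $\lambda\colon\F_2^{17}\to\F_2^5$ by
$$
\lambda(b_j)=\lambda(b'_j)=e_j,\qquad\lambda(a_k)=e_4,\qquad\lambda(c_k)=e_5,\qquad\lambda(w_j)=e_j+e_4.
$$
It takes each facet to a basis. Let $N=\ker\lambda$ and $M=\rzk/N$. It remains to show that $\TC(M)\leq9$. We use a local version of the argument by which Grant~\cite{Gra} bounds $\TC$ in the presence of a free action.

\smallskip
\emph{Local circle actions.}
Let $\tilde F_j\subseteq\rzk$ be defined by $x_{a_j},x_{w_j}\in\{\pm1\}$, and put $F_j=\tilde F_j/N$. A face of $K$ meets at most one of the pairs $\{a_j,w_j\}$. So each point of $M$ lies in at least two of the $F_j$, and
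\begin{equation}
\label{ECover}
M\times M=\bigcup_{j=1}^3F_j\times F_j.
\end{equation}
For $\emptyset\neq S\subseteq\{1,2,3\}$, the set $F_S=\bigcap_{j\in S}F_j$ is path-connected. Indeed, its preimage is $\rz{K_I}\times\{\pm1\}^{[m]-I}$, where $I$ omits $a_j$ and $w_j$ for $j\in S$. The vectors $\lambda(i)$, $i\in I$, span $\F_2^5$, so $N$ permutes the components of this preimage transitively.

Once $a_j$ and $w_j$ are deleted, $\{b_j,b'_j\}$ is a factor of the remaining complex. So $\tilde F_j$ splits off the circle $\partial[-1,1]^2$ with coordinates $x_{b_j},x_{b'_j}$, which we identify radially with the unit circle. Let an angle $\theta$ act on $\tilde F_j$ by rotating this circle through $x_{w_j}\theta$. An element $h\in N$ satisfies $h_{b_j}+h_{b'_j}+h_{w_j}=0$, so it reverses the circle exactly when it changes the sign of $x_{w_j}$. Thus the action commutes with $N$. The half-turn belongs to $N$, and we obtain an action of the circle $T_j=\mathbb R/\pi\Z$ on $F_j$.

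The action of $T_j$ changes only $x_{b_j}$ and $x_{b'_j}$. So it preserves $F_j\cap F_i$, where it commutes with $T_i$, and the torus $T^S=\prod_{j\in S}T_j$ acts on $F_S$. This action is free. For if rotation through $(\theta_j)_{j\in S}$ has the same effect on a point of the preimage of $F_S$ as some $h\in N$, then $h$ fixes $x_{w_j}=\pm1$. Hence $h$ acts on the $j$-th circle trivially or by a half-turn, and $\theta_j\in\pi\Z$.

\smallskip
\emph{Collapsing orbits.}
For $z\in M\times M$, let $S(z)=\{j\mid z\in F_j\times F_j\}$, which is non-empty by~\eqref{ECover}. Let $O(z)$ be the orbit of $z$ under the diagonal action of $T^{S(z)}$. The function $S(-)$ is constant on $O(z)$, so these orbits partition $M\times M$. The graph of the resulting equivalence relation is the compact set
$$
\bigcup_S\{\,(z,tz)\mid z\in F_S\times F_S,\ t\in T^S\,\}.
$$
Hence the quotient $Q$ is compact and metrisable, and the quotient map is closed.

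The set where $S(z)=S$ is open in $F_S\times F_S$, so it is a countable union of compact $T^S$-invariant sets $P$. The image of $P$ in $Q$ is $P/T^S$. A free torus action on a compact metric space is locally trivial by Gleason's theorem, and multiplying a compact metric space by an interval raises its covering dimension by one. So $\dim P/T^S\leq10-|S|\leq9$. The countable closed sum theorem gives $\dim Q\leq9$. We refer to~\cite{Eng} for the dimension theory used here.

Given $z=(x,y)$, choose a path $\gamma$ from $x$ to $y$ in $F_{S(z)}$. The rule $tz\mapsto t\gamma$ is a homotopy between the two projections $O(z)\to M$. As $M$ is an ANR, the projections are also homotopic on a neighbourhood of $O(z)$, and we may take this to be the preimage of an open subset of $Q$. These open subsets cover $Q$. By Ostrand's theorem, the cover has an open refinement which is a union of $10$ families of pairwise disjoint sets. The preimages of the unions of these families are $10$ open sets covering $M\times M$, on each of which the two projections are homotopic. So $\TC(M)\leq9$.\qed

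\section{Further Applications}
\label{SFurther}

\subsection{Moment-angle manifolds}

A pseudomanifold is \emph{normal} if the link of every face of codimension at least two, including the empty face, is connected. It is \emph{orientable} if its top reduced rational homology is non-zero. Links and joins of normal pseudomanifolds are normal pseudomanifolds. Any two facets of a normal pseudomanifold are connected by a sequence of facets meeting in codimension one, so it contains no other pseudomanifold of the same dimension. The factors of a flag normal pseudomanifold are links, and they are orientable if it is.

By~\cite[Section~4.5]{BP}, $H^*(\zk;\Q)$ is the cohomology algebra of
$$
\Lambda[u_1,\ldots,u_m]\otimes\Q[K],\qquad du_i=x_i,
$$
where $\Q[K]$ is the Stanley-Reisner ring on generators $x_i$ of degree $2$. It is multigraded, with $u_i$ and $x_i$ in the $i$-th unit multidegree, and it vanishes outside square-free multidegrees. The part of multidegree $[m]$ is a shift of $\tilde H^*(K)$, and $x_\sigma u_{[m]-\sigma}$ corresponds, up to sign, to the cochain dual to $\sigma$.

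Beben and Grbi\'c~\cite{BG} proved that
\begin{equation}
\label{EBG}
\cat(\zk)\leq\dim K+1,
\end{equation}
and they factored the fundamental class using filtrations of $K$ by full subspheres. We need two factorisations of this kind which cannot be mixed with each other. They are supplied by the next lemma.

\begin{lemma}
\label{LTree}
Let $K$ be an irreducible flag normal pseudomanifold with a facet $\sigma=\{v_1,\ldots,v_n\}$. For a vertex $w\notin\sigma$, let $\nu(w)$ be the non-empty set of $k\in[n]$ such that $w$ is not adjacent to $v_k$. Then there is a tree on $[n]$, and distinct vertices $w_e\notin\sigma$ indexed by its edges, such that $e\subseteq\nu(w_e)$.
\end{lemma}

\begin{proof}
We add edges one at a time, keeping each $\nu(w_e)$ inside a single component of the forest built so far. Suppose that the forest has components $I_1,\ldots,I_t$ with $t\geq2$. It suffices to find a vertex $w$ such that $\nu(w)$ meets exactly two components. Such a vertex has not been used before, and we join the two components by an edge $e\subseteq\nu(w)$ with $w_e=w$.

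Assume that there is no such vertex. Let $L_a$ be the link of $\{v_k\mid k\notin I_a\}$. It is the full subcomplex on
$$
V_a=\{v_k\mid k\in I_a\}\cup\{w\mid\nu(w)\subseteq I_a\}.
$$
For $a\neq b$, our assumption says that the link of $\{v_k\mid k\notin I_a\cup I_b\}$ has vertex set $V_a\sqcup V_b$. So this link is contained in $L_a\ast L_b$. Both are normal pseudomanifolds of the same dimension, hence they are equal. Since $K$ is flag, it follows that $L_1\ast\cdots\ast L_t\subseteq K$. These again have the same dimension and are equal, which contradicts irreducibility.
\end{proof}

\begin{proposition}
\label{PZcl}
Let $K$ be an irreducible orientable flag normal pseudomanifold of dimension $n-1\geq1$. If $r\geq3$, or if $m+n$ is even, then $H^*((\zk)^r;\Q)$ contains a non-zero product of $rn$ zero-divisors. In the remaining case it contains a non-zero product of $2n-1$ zero-divisors.
\end{proposition}

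\begin{proof}
Use Lemma~\ref{LTree} to define two partitions $J_1,\ldots,J_n$ and $J'_1,\ldots,J'_n$ of $[m]$. Put $v_k$ in $J_k$ and in $J'_k$. For each edge $e=\{a,b\}$ of the tree with $a<b$, put $w_e$ in $J_a$ and in $J'_b$. For each remaining vertex $w$, choose $k\in\nu(w)$ and put $w$ in $J_k$ and in $J'_k$. These partitions have the following property.
\begin{itemize}
\item[$(\ast)$] A partition of $[m]$ made of sets $J_k$ and $J'_k$ consists of all the $J_k$ or of all the $J'_k$.
\end{itemize}
Indeed, to cover $v_k$ once we must choose exactly one of $J_k$ and $J'_k$. To cover $w_e$ once we must make the same choice at both ends of $e$.

The vertex $v_k$ is adjacent to no other vertex of $J_k$ or $J'_k$, so there are cohomology classes
$$
y_k=[x_{v_k}u_{J_k-v_k}],\qquad z_k=[x_{v_k}u_{J'_k-v_k}]
$$
of multidegrees $J_k$ and $J'_k$. Both $y=y_1\cdots y_n$ and $z=z_1\cdots z_n$ equal $\pm\omega$, where $\omega=[x_\sigma u_{[m]-\sigma}]$ has degree $m+n$. By orientability, $\omega\neq0$.

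For $r\geq3$, consider the product of $rn$ zero-divisors
$$
\bigl(z_1^{(1)}-z_1^{(2)}\bigr)\prod_{k=2}^n\bigl(z_k^{(1)}-z_k^{(3)}\bigr)\prod_{l=2}^r\prod_{k=1}^n\bigl(y_k^{(l)}-y_k^{(1)}\bigr).
$$
Each vertex occurs $r$ times in the total multidegree. So in a non-zero term of the expansion, the multidegrees of the classes in each tensor factor partition $[m]$. By $(\ast)$, all the $z_k$ lie in one factor, which must be the first because $n\geq2$. This factor then contains no $y_k$. So only one term survives, and the product is $\pm\omega^{\otimes r}$.

For $r=2$, the same reasoning gives
\begin{align*}
\prod_{k=1}^n\bigl(y_k^{(1)}-y_k^{(2)}\bigr)\prod_{k=1}^n\bigl(z_k^{(1)}-z_k^{(2)}\bigr)
&=(-1)^n\bigl(y^{(1)}z^{(2)}+y^{(2)}z^{(1)}\bigr)\\
&=\pm\bigl(1+(-1)^{m+n}\bigr)\,\omega\otimes\omega,
\end{align*}
which is non-zero when $m+n$ is even. Now omit the last zero-divisor. By $(\ast)$, the component of the product whose first tensor factor has multidegree $[m]$ is $\pm\omega\otimes z_1\cdots z_{n-1}$. This is non-zero for either parity.
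\end{proof}

\begin{proof}[Proof of Theorem~\ref{TComplex}]
The space $\zk$ is the product of the spaces $\z{L}$ over the factors $L$ of $K$, and the numbers $\dim L+1$ add up to $n$. Each factor $S^0$ contributes a sphere $S^3$. So~\eqref{EUpper} and~\eqref{EBG} give
$$
\TC_r(\zk)\leq(r-1)s(K)+r(n-s(K))=rn-s(K).
$$
For the lower bounds, take a non-zero product of $r-1$ zero-divisors for each $S^3$, and the product from Proposition~\ref{PZcl} for each other factor. Their product is non-zero by the K\"unneth formula, and we apply Lemma~\ref{LWeights}.
\end{proof}

\subsection{Flag $3$-polytopes}

A reducible flag $2$-sphere is the suspension of a polygon, and so is dual to a prism. Theorems~\ref{TMain} and~\ref{TComplex} therefore give the following, which applies in particular to all fullerenes and Pogorelov polytopes.

\begin{corollary}
Let $K$ be a flag $2$-sphere on $m$ vertices which is not dual to a prism. Then $\TC_r(\rzk)=3r$ for all $r\geq2$, and $\TC_r(\zk)=3r$ for all $r\geq3$. Moreover, $\TC(\zk)=6$ if $m$ is odd, and $\TC(\zk)\in\{5,6\}$ if $m$ is even.\qed
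\end{corollary}

\end{document}
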